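\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1:} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\rems}{\medskip\noindent{\bf Remarks:} }

\begin{document}

\begin{center}
{\Large\bf Reversible NS: regularity without positive viscosity}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: {\it Analyticity bounds, uniform in the
ultraviolet cut-off, are proved for the enstrophy conserving
Navier--Stokes equations with no assumption on the reversible viscosity.
They are applied to the removal of the cut-off. The probability of
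negative viscosity and the equivalence conjecture at small Reynolds number
are also treated.}

\section{Introduction}

Reversible models of viscous fluids go back to \cite{SJ}. In the one
studied here, \cite{Ga96}, the viscosity is replaced by a multiplier
$\alpha$ which keeps the enstrophy fixed. Its stationary states are
conjectured to agree, on large scales, with those of the Navier--Stokes
equations, \cite{MBCGL,Ga22}.

Fixing the enstrophy removes the classical obstacle to regularity but
creates another: $\alpha$ can vanish or become negative, as reported in
the simulations of \cite{JC}. The best regularity result known to us,
\cite{MBCGL} and \cite[Theorem 2]{Ga22}, gives $C^\infty$ bounds uniform
in the cut-off {\it provided $\alpha>\e>0$ at all times}. In \cite{Ga22}
this hypothesis is itself judged very unlikely to hold. The purpose of
this paper is to do without it.

Velocity fields are real, periodic on $[-\pi,\pi]^d$, $d=2,3$, with zero
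mean and zero divergence:
\begin{equation}
u(x)=\sum_{0\ne k\in\mathbb Z^d}u_k e^{ik\cdot x},\qquad k\cdot u_k=0,
\qquad \nm{u}_s^2=\sum_k|k|^{2s}|u_k|^2 .
\end{equation}
Here $|k|$ is the Euclidean length. Integrals are normalized by the volume,
$(\cdot,\cdot)$ and $\nm{\cdot}$ refer to $L^2$, and $A=-\Delta$. The
fields with $u_k=0$ for $\max_i|k_i|>N$ form a space $H_N$ of real
dimension $M=(d-1)((2N+1)^d-1)$. Let $B(u)$ be the divergence free part of
$(u\cdot\nabla)u$ and $B_N(u)$ its projection on $H_N$. The force $f$ has
finitely many harmonics, $\nm f=1$, and $N$ is always so large that
$f\in H_N$.

With $X(u)=f-B_N(u)$, the irreversible equation $INS^N$ is
$\dot u=X(u)-\nu Au$, and the reversible equation $RNS^N$ is
\begin{equation}\label{rns}
\dot u=X(u)-\alpha(u)Au,\qquad \alpha=\frac GP,\qquad P=\nm u_2^2,
\end{equation}
where, integrating by parts and summing over repeated indices,
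\begin{equation}\label{G}
G=(X,Au)=(f,Au)+\Lambda(u),\qquad
\Lambda(u)=-\int\partial_lu_i\,\partial_iu_j\,\partial_lu_j\,dx .
\end{equation}
Eq.\eqref{rns} defines a flow $S_t$, $t\in\mathbb R$, on the compact
surface $\Sigma=\{u\in H_N:\nm u_1^2=D\}$, $D>0$. If $u(t)$ is a solution so
is $-u(-t)$, and $\alpha(-u)=-\alpha(u)$. All solutions below lie on
$\Sigma$, and $\alpha(t)$ stands for $\alpha(u(t))$.

\stat{Definition}{The analyticity radius $\rho(u)$ of $u\in\Sigma$ is the
number $r>0$ for which $\nm{e^{rA^{1/2}}u}_1^2=4D$. Furthermore
\begin{equation}
F=\nm{e^{A^{1/2}}f}_1,\qquad \kappa=30D^{1/2}+FD^{-1/2},\qquad
\tau(\e)=\frac{\e^3}{56\kappa^4}.
\end{equation}}

The constant $\kappa$ does not depend on $N$, and $\rho$ controls every
derivative:
\begin{equation}\label{der}
\nm u_{m+1}\le 2D^{1/2}\Big(\frac{m}{e\rho(u)}\Big)^m,\qquad m\ge1 .
\end{equation}
The main result, Theorem 3, is that for {\it every} $N$, $D$ and stationary
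distribution $\gamma$ of $RNS^N$,
\begin{equation}\label{main}
\gamma\Big(\rho(u)<\theta\,\frac{\alpha(u)^2}{11\kappa^2}\Big)
\le\frac{\theta^2}2,\qquad 0<\theta\le1 .
\end{equation}
The same bound holds for the time spent by any single solution. An example
shows that the bound fails if $\alpha^2$ is replaced by a positive constant.

The new ingredient is a differential inequality for $\alpha$ (Sec.II). It
is combined in Sec.III with the Gevrey norm method of \cite{FT}. At
constant positive viscosity, time averaged bounds on derivatives are due to
\cite{FGT}, and statistical Gevrey bounds with random forcing to \cite{Od}.
Sec.IV describes the limits $N\to\infty$, Sec.V deals with negative
$\alpha$, and Sec.VI with small Reynolds number.

\section{Reversible viscosity}

The multiplier can rise abruptly, but it can only fall slowly.

\stat{Theorem 1}{Let $Q=\nm u_3^2$. Along every solution of $RNS^N$,
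\begin{equation}\label{ric}
|\alpha|\le\kappa\Big(\frac DP\Big)^{1/4}\le\kappa,\qquad
\frac{d}{dt}\alpha^3\ge 3\alpha^4\frac QP-10\kappa^4 .
\end{equation}
In particular $\alpha(t)^3+10\kappa^4t$ is nondecreasing.}

\pf Put $|v|_*=\sum_k|v_k|$ and $\ell=\nm v_1^2/\nm v_2^2$. At most $26n^2$
vectors have $\max_i|k_i|=n$. Hence the Schwarz inequality gives Agmon's
inequality in the form
\begin{equation}\label{agm}
|v|_*^2\le2\nm v_1^2\sum_k\frac1{|k|^2(1+\ell|k|^2)}
\le52\nm v_1^2\sum_{n\ge1}\frac1{1+\ell n^2}
\le 26\pi\nm v_1\nm v_2\le100\nm v_1\nm v_2 .
\end{equation}
By Young's convolution inequality and $2|p||q|\le|p|^2+|q|^2$, both sequences
\[
\sum_{p+q=k}|q|^2|u_p||u_q|,\qquad \sum_{p+q=k}|p||q||u_p||u_q|
\]
have $\ell^2$ norm at most $|u|_*\nm u_2\le10D^{1/4}P^{3/4}$. Since
$|k|\le|p|+|q|$, it follows that $\nm{B_N(u)}_1\le20D^{1/4}P^{3/4}$. In
Eq.\eqref{G} each factor of $\Lambda$ carries exactly one derivative, so
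\begin{equation}\label{lam}
|\Lambda(u)|\le10D^{3/4}P^{3/4},\qquad
|\Lambda'(u)w|\le30D^{1/4}P^{3/4}\nm w_1\quad(w\in H_N).
\end{equation}
Also $\nm f_1\le F\le F(P/D)^{3/4}$, because $P\ge D$. Therefore, with
$W=\kappa D^{-1/4}P^{3/4}$,
\begin{equation}\label{W}
\nm X_1\le W,\qquad |G'(u)w|\le W\nm w_1 .
\end{equation}
The first claim follows from $|G|\le\nm X_1D^{1/2}$.

Along the flow $\dot G=G'(u)X-\alpha\,G'(u)Au$ and
$\dot P=2(A^2u,X)-2\alpha Q$. Using $\nm{Au}_1=Q^{1/2}$ and Eq.\eqref{W},
\begin{equation}
\begin{split}
P\dot\alpha=\dot G-\alpha\dot P
&=2\alpha^2Q+G'(u)X-\alpha\,G'(u)Au-2\alpha(A^2u,X)\\
&\ge2\alpha^2Q-W^2-3|\alpha|WQ^{1/2}\ \ge\ \alpha^2Q-\tfrac{13}4W^2 .
\end{split}
\end{equation}
Multiply by $3\alpha^2/P$. By the first claim
$\alpha^2W^2/P\le\kappa^4$, and $\frac{39}4<10$. \qed

\rems (1) The bound $|\alpha|\le\kappa$ is \cite[Theorem 1]{Ga22}. The first
inequality in Eq.\eqref{ric} shows that the hypothesis $\alpha>\e$ already
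contains the bound $P\le D\kappa^4/\e^4$.\\
(2) The viscous force enters the equation for $P$ through $-2\alpha Q$,
which has no sign. It enters the equation for $\alpha$ through
$+2\alpha^2Q/P$. This term is positive for either sign of $\alpha$, and it
absorbs all terms containing third derivatives.

\section{$RNS^N$-uniform regularity}

The first step is the estimate of \cite{FT}, adapted to variable viscosity.

\stat{Lemma}{If $\alpha\ge\e>0$ on $[t-T,t]$ and
$0<T\le\e^3/(7\kappa^4)$, then $\rho(u(t))\ge\sqrt{\e T}$.}

\pf For $0\le s\le T$ let $\varphi=s\sqrt{\e/T}$,
$v=e^{\varphi A^{1/2}}u(t-T+s)$, $y=\nm v_1^2$ and $z=\nm v_2$. Then
$y(0)=D\le y(s)$. Since $\e\le\kappa$, we have $\varphi\le1$. The bound
$e^{\varphi|p+q|}\le e^{\varphi|p|}e^{\varphi|q|}$ and Eq.\eqref{agm} give
\[
|(e^{\varphi A^{1/2}}B_N(u),Av)|\le|v|_*\,y^{1/2}z\le10y^{3/4}z^{3/2}.
\]
Since $\nm v_{3/2}^2\le y^{1/2}z$, it follows that
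\[
\tfrac12\dot y\le\dot\varphi\,y^{1/2}z+10y^{3/4}z^{3/2}-\e z^2+Fy^{1/2}.
\]
Pair each of the first two terms with $-\e z^2/2$ and maximize over $z$.
As long as $y\le4D$ this gives
\begin{equation}
\frac{\dot y}y\le\frac1T+\frac{27}{16}\,\frac{10^4y^2}{\e^3}
+\frac{2F}{D^{1/2}}
\le\frac1T+\frac{\kappa^4}{3\e^3}+2\kappa
\le\frac1T+\frac{7\kappa^4}{3\e^3}.
\end{equation}
Hence $\log(y/D)\le\frac43<\log4$. So $y$ never reaches $4D$ on $[0,T]$,
and $\varphi(T)=\sqrt{\e T}$. \qed

By Theorem 1, the value of $\alpha$ at a single instant suffices.

\stat{Theorem 2}{If $\alpha(t_0)\ge\e>0$, then for $0\le s\le\tau(\e)$
\begin{equation}
|\alpha(t_0+s)|\ge\e/2,\qquad \rho(u(t_0+s))\ge\sqrt{\e s/2},
\end{equation}
and $\alpha$ keeps its sign. If $\alpha(t_0)\le-\e$ the same holds at the
times $t_0-s$.}

\pf In the first case $\alpha(t_0+s)^3\ge\e^3-10\kappa^4s\ge\e^3/8$.
Apply the Lemma with $\e/2$ in place of $\e$, noting that
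$\tau(\e)=(\e/2)^3/(7\kappa^4)$. The second case is the time reversal of
the first. \qed

A field with $\alpha>0$ can therefore be rough only just after a rapid rise
of $\alpha$. Such rises are rare, because $\alpha$ is bounded and falls
slowly. This leads to a statement with no hypothesis.

\stat{Theorem 3}{For $0<\theta\le1$ let
$E_\theta=\{u\in\Sigma:\rho(u)<\theta\alpha(u)^2/(11\kappa^2)\}$. For every
$N$, every solution of $RNS^N$ and every $T>0$,
\begin{equation}\label{time}
\big|\{t\in[0,T]:u(t)\in E_\theta\}\big|
\le\frac{\theta^2}2\Big(T+\frac1\kappa\Big).
\end{equation}
Every stationary distribution $\gamma$ on $\Sigma$ satisfies
$\gamma(E_\theta)\le\theta^2/2$.}

\pf The solution is defined for all real times. Let
$g=10\kappa^4+\frac d{dt}\alpha^3$, which is nonnegative by Theorem 1.

Suppose $u(t)\in E_\theta$ and $\e=\alpha(t)>0$, and put
$s=\theta^2\tau(\e)\le\tau(\kappa)$. If $\alpha\ge\e/2$ held on $[t-s,t]$,
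the Lemma would give
$\rho(u(t))\ge\sqrt{\e s/2}=\theta\e^2/(\sqrt{112}\,\kappa^2)$. This
contradicts $u(t)\in E_\theta$. So $\alpha(t-s')<\e/2$ for some
$s'\in(0,s]$, and
\begin{equation}
\frac1{s'}\int_{t-s'}^tg\ >\ \frac{7\e^3}{8s}=\frac{49\kappa^4}{\theta^2}.
\end{equation}
The one sided maximal inequality, \cite{Ri}, states that for integrable
$g\ge0$ the set of $t$ at which some left average of $g$ exceeds $L$ has
measure at most $L^{-1}\int g$. Apply it to the restriction of $g$ to
$[-\tau(\kappa),T]$, whose integral is at most
\[
10\kappa^4(T+\tau(\kappa))+2\kappa^3\le10\kappa^4T+3\kappa^3 .
\]
The times in $[0,T]$ with $u(t)\in E_\theta$ and $\alpha(t)>0$ thus have
measure at most $\theta^2(10T+3/\kappa)/49$.

By time reversal the same bound holds for those with $\alpha(t)<0$. Fields
with $\alpha=0$ are not in $E_\theta$. This proves Eq.\eqref{time}.
Integrating it over the initial datum with respect to $\gamma$, dividing by
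$T$ and letting $T\to\infty$ gives the last claim. \qed

Write $\gamma(O)$ for the average of an observable $O$.

\stat{Corollary}{Let $\gamma$ be any stationary distribution of $RNS^N$.\\
(1) For $m\ge1$ and $0<\beta<2$,
\begin{equation}
\gamma\Big(\big(\alpha^{2m}\nm u_{m+1}\big)^{\beta/m}\Big)\le
(2D^{1/2})^{\beta/m}(5m\kappa^2)^\beta\Big(1+\frac\beta{2(2-\beta)}\Big).
\end{equation}
(2) For all $r>0$, $\gamma(|\alpha|\,1_{\rho<r})\le4\kappa\sqrt r$.\\
(3) If $\gamma(|\alpha|)\ge\e>0$, then
$\gamma\big(\rho\ge\e^2/(64\kappa^2)\big)\ge\e/(2\kappa)$.}

\pf Let $Y=\alpha^2/(11\kappa^2\rho)$. By Theorem 3,
$\gamma(Y>y)\le1/(2y^2)$ for $y\ge1$. Hence
$\gamma(Y^\beta)\le1+\beta/(2(2-\beta))$, and (1) follows from
Eq.\eqref{der}. Next, $|\alpha|=\kappa\sqrt{11\rho Y}$ and
$\gamma(Y^{1/2})\le7/6$, which gives (2). For (3) take
$r=\e^2/(64\kappa^2)$ in (2) and use $|\alpha|\le\kappa$. \qed

\rems (1) Under the hypothesis $\alpha>\e$ of \cite[Theorem 2]{Ga22}, the
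Lemma gives $\rho\ge\e^2/(3\kappa^2)$ for all $t\ge\e^3/(7\kappa^4)$. These
are analytic bounds in place of $C^\infty$ bounds, and they depend on the
datum only through $D$.\\
(2) The energy balance reads $D\gamma(\alpha)=\gamma((f,u))$. So item (3)
applies whenever the mean injected power stays positive as $N\to\infty$,
however often $\alpha$ changes sign. By item (2), the dissipation due to
rough fields is small uniformly in $N$.\\
(3) The weight $\alpha$ cannot be dropped. Let $d=3$, $D>2$, $N\ge2$ and
\[
f=(0,0,2\cos x_1\sin x_2),\qquad
u=(\sqrt2\sin x_2,\ 0,\ \sqrt2\sin x_1+c\sin Nx_2),
\]
with $c^2N^2=2(D-2)$. Then $u\in\Sigma$ and $(u\cdot\nabla)u=f$, so $u$ is a
fixed point with $\alpha=0$. But $\nm u_2^2\ge(D-2)N^2$ and
$\rho(u)=O(1/N)$. Thus stationary distributions obey no unweighted bound
uniform in $N$, not even in $H^2$.

\section{Removal of the cut-off}

The existence of global solutions without cut-off was raised in \cite{Ga96}.
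The limits of $RNS^N$ provide such solutions in a relaxed sense. Their
structure recalls that of Leray's solutions, \cite{Le}, with the vanishing
of $\alpha$ playing the role of blow-up. Note that Eq.\eqref{G} defines
$\alpha(u)$ as a continuous function on $H^2\setminus\{0\}$.

\stat{Theorem 4}{Let $u^N$ be any solutions of $RNS^N$ with enstrophy $D$.
Along a subsequence, $u^N\to u$ in $L^2$ locally uniformly in time, and
$\alpha(u^N(t))\to\alpha(t)$ for every $t$. Every such limit has the
following properties.\\
(1) The function $\alpha^3+10\kappa^4t$ is nondecreasing,
$\nm{u(t)}_1^2\le D$, and in the sense of distributions
\begin{equation}\label{lim}
\dot u+B(u)+\alpha(t)Au=f .
\end{equation}
(2) The set $R=\{t:\alpha(t-)>0\ \text{or}\ \alpha(t+)<0\}$ is open. On $R$
the convergence is locally uniform in every Sobolev norm, $u$ is analytic in
$x$, $\nm u_1^2=D$ and $\alpha(t)=\alpha(u(t))$. So on $R$ the limit is a
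classical solution of the reversible equation without cut-off.\\
(3) Outside $R$, $\alpha=0$ except at countably many times. There
Eq.\eqref{lim} is the forced Euler equation.\\
(4) If $u^N(0)\to u_0$ in $H^2$ and $\alpha(u_0)>0$, the whole sequence
converges on an interval $[0,T_*)$ on which $\alpha>0$, with
$T_*\ge\alpha(u_0)^3/(10\kappa^4)$. If $T_*<\infty$, then
$\alpha(t)^3\le10\kappa^4(T_*-t)$ for $0\le t<T_*$.}

\pf The $u^N$ are bounded in $H^1$. Since $|\alpha|\le\kappa$ and
$H^1\subset L^4$, the $\dot u^N$ are bounded in $H^{-1}$. Apply the
Ascoli--Arzel\`a theorem to $u^N$, and Helly's theorem to the monotone
functions $\alpha(u^N(t))^3+10\kappa^4t$. Passing to the limit gives (1).

Let $\alpha(t-)=2\e>0$, and choose $t_0\in(t-\tau(\e)/2,t)$ with
$\alpha(t_0)>\e$. For large $N$, Theorem 2 bounds $\alpha(u^N)$ and
$\rho(u^N)$ from below, uniformly in $N$, on the neighborhood
$(\frac{t_0+t}2,\,t_0+\tau(\e))$ of $t$. Eq.\eqref{der} and interpolation
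then give (2) there. The case $\alpha(t+)<0$ is symmetric.

Outside $R$ one has $\alpha(t-)\le0\le\alpha(t+)$, and $\alpha$ has only
countably many discontinuities. This gives (3).

For (4), given a limit, let $T_*=\sup\{T:\inf_{[0,T]}\alpha>0\}$. The
monotonicity in (1) gives the lower bound on $T_*$. If $T_*<\infty$ it also
gives $\alpha(T_*-)=0$, and hence the upper bound on $\alpha$.

It remains to prove uniqueness. Let $u_1,u_2$ be two smooth solutions of
equal enstrophy, with or without cut-off, and $v=u_1-u_2$. Then
$(Au_1,v)=-(Au_2,v)=\frac12\nm v_1^2$, so that
\begin{equation}\label{diff}
\frac d{dt}\nm v^2=-2((v\cdot\nabla)u_2,v)-(\alpha_1+\alpha_2)\nm v_1^2 .
\end{equation}
The first term is at most $CD^{1/2}\nm v^{1/2}\nm v_1^{3/2}$. While
$\alpha_1+\alpha_2$ is bounded below by a positive constant, Young's and
Gronwall's inequalities give $v=0$. Hence two limits agree up to the smaller
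of their times $T_*$. These times are then equal, since $\alpha(T_*-)=0$.
\qed

\medskip\noindent{\bf Remark:} The three regimes $\alpha<0$, $\alpha=0$,
$\alpha>0$ all occur. Take $D=1$, $N\ge2$, $f=\sqrt2\sin x_2\,e_1$ and
$u^N=a(t)f+b(t)\sqrt2\sin(Nx_2)\,e_1$ with $a^2+N^2b^2=1$. The nonlinearity
vanishes, $\alpha=a/(a^2+N^2(1-a^2))$ and $\dot a=1-\alpha a$. The solution
with $a(0)=0$ is given by
\[
t=(1-N^{-2})\,a+N^{-2}\operatorname{artanh}a .
\]
In the limit, $(u,\alpha)=(-f,-1)$ for $t<-1$, $(tf,0)$ for $|t|<1$, and
$(f,1)$ for $t>1$. So $\alpha$ does jump upwards, and enstrophy can be lost
to the cut-off when $\alpha=0$. Since $-f$ is also a fixed point, the
uniqueness in (4) fails for $\alpha(u_0)<0$.

\section{Negative viscosity}

In the simulations of \cite{MBCGL}, negative values of $\alpha$ quickly
become rare as $N$ grows. For time averages of $\alpha$, a heuristic
estimate based on the fluctuation theorem is in \cite[Appendix L]{Ga25}.
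Theorem 2 turns one negative value into a whole interval of phase space
expansion. The volume argument of \cite{ES} then bounds instantaneous
values.

Let $\lambda$ be the normalized measure $\delta(\nm u_1^2-D)\,du$ on
$\Sigma$. In the coordinates $A^{1/2}u$ it is uniform on a sphere.

\stat{Theorem 5}{If $\e N^{d+1/2}\ge6\kappa$ and $0\le t\le\tau(\e)$, then
\begin{equation}
\lambda\{u:\alpha(S_tu)\le-\e\}\le e^{-\e tN^{d+2}/2}.
\end{equation}}

\pf The vector field in Eq.\eqref{rns} conserves $\nm u_1^2$ on all of
$H_N\setminus\{0\}$. So the contraction rate $\sigma$ of $\lambda$ is minus
its Euclidean divergence. The truncated Euler field $X$ has zero divergence,
whence
\[
\sigma=\alpha\operatorname{Tr}A+\alpha'(u)Au
=\alpha\Big(\operatorname{Tr}A-\frac{2Q}P\Big)+\frac{G'(u)Au}P .
\]
Both $Q/P$ and $P/D$ are at most $dN^2$. By Eq.\eqref{W}, the last term is
therefore at most $\kappa(dN^2)^{3/4}\le3\kappa N^{3/2}$ in modulus. Moreover
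\[
\operatorname{Tr}A=\tfrac13d(d-1)(2N+1)^dN(N+1)\ge2N^{d+2}+2dN^2 .
\]
Hence $\sigma\le-\e N^{d+2}/2$ wherever $\alpha\le-\e/2$.

Let $E$ be the set in the statement. By Theorem 2, $\alpha(S_su)\le-\e/2$
for $u\in E$ and $0\le s\le t$. Therefore
$1\ge\lambda(S_tE)\ge e^{\e tN^{d+2}/2}\lambda(E)$. \qed

The bound is strong enough to survive conditioning on an exponentially
small neighborhood of any field. It thus extends to all times if the motion
is followed with finite precision.

\stat{Definition}{Let $h=N^{-1/2}$ and $\delta=e^{-N}$. A motion with
round-off follows $RNS^N$, except that at each time $nh$, $n\ge0$, the
current field $w$ is replaced by a random one. The new field has the law
$\lambda$ conditioned on $\nm{u-w}_1\le\delta D^{1/2}$.}

\stat{Theorem 6}{Let $u^N$ be motions with round-off.\\
(1) Given $\e>0$, for $N\ge N_0(\e,\kappa)$, all $n\ge0$ and
$N^{-3/4}\le s<h$,
\begin{equation}
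\operatorname{Prob}\big(\alpha(u^N(nh+s))\le-\e\big)\le e^{-N^{d+1}} .
\end{equation}
(2) Suppose that the data converge to $u_0$ in $L^2$. Almost surely, every
subsequence has a further subsequence along which $u^N\to u$ in $L^2$,
locally uniformly in $t\ge0$, and $\alpha(u^N)\to\alpha$ weakly$^*$ in
$L^\infty$. The limit solves Eq.\eqref{lim} with $u(0)=u_0$, and for almost
all $t$
\begin{equation}\label{obs}
\alpha\ge0,\qquad \nm u_1^2\le D,\qquad \alpha\,(D-\nm u_1^2)=0 .
\end{equation}
(3) If $d=2$ and $\operatorname{curl}u_0\in L^\infty$, then
Eqs.\eqref{lim},\eqref{obs}, with bounded $\alpha$, determine $u$ uniquely.
So the whole sequence converges almost surely, for all $t\ge0$.}

\pf (1) The unit sphere of $\mathbb R^M$ is covered by at most
$(3/\delta)^M$ balls of radius $\delta$ centered on it. So, given the past,
$u^N(nh)$ has density at most $(3/\delta)^M$ with respect to $\lambda$. Also
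$M\le54N^d$, and $h\le\tau(\e)$ for large $N$. By Theorem 5 the probability
is at most $\exp(54N^d(N+2)-\e N^{d+5/4}/2)$.

(2) The jumps up to time $T$ have total $H^1$ size at most
$(T/h+1)\delta D^{1/2}$, which tends to $0$. Compactness and Eq.\eqref{lim}
follow as in Theorem 4, with weak$^*$ compactness in place of Helly's
theorem.

The times in $[0,T]$ not covered by (1) have measure at most
$(T/h+1)N^{-3/4}$, which tends to $0$. Among the others, those with
$\alpha(u^N)\le-\e$ have an expected measure which is summable in $N$. So,
almost surely, the negative part of $\alpha(u^N)$ tends to $0$ in
$L^1(0,T)$ for all $T$. This gives $\alpha\ge0$.

Let $D_K(u)=\sum_{|k|\le K}|k|^2|u_k|^2$. On $\Sigma$ one has
$0\le D-D_K\le\min(D,P/K^2)\le D^{3/4}P^{1/4}K^{-1/2}$. By Theorem 1,
\[
|\alpha(u^N)|\,(D-D_K(u^N))\le\kappa DK^{-1/2}.
\]
As $D_K(u^N)$ converges locally uniformly, this passes to the limit.
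Letting $K\to\infty$ gives Eq.\eqref{obs}.

(3) The vorticity $\omega\in L^\infty_tL^2_x$ solves
$\partial_t\omega+u\cdot\nabla\omega=\alpha(t)\Delta\omega+\operatorname{curl}f$.
Since $u\in L^\infty_tH^1_x$, its mollifications solve the same equation,
with mollified force, up to an error which tends to $0$ in $L^1$ on bounded
time intervals, \cite[Lemma II.1]{DL}. Let
$m(t)=\nm{\omega(0)}_{L^\infty}+t\nm{\operatorname{curl}f}_{L^\infty}$.
Compute $\frac d{dt}\int(\pm\omega-m)_+$ on the mollified equation and use
$\alpha\ge0$. In the limit one gets $|\omega|\le m(t)$.

Therefore, on bounded time intervals, $u$ is bounded and
$\nm{\nabla u}_{L^p}\le Cp$ for $p\ge2$. For two solutions, $v=u_1-u_2$ is
bounded in $H^1$ with $\dot v$ bounded in $H^{-1}$, so the energy identity
holds for $v$. By Eq.\eqref{obs}, $\alpha_1(Au_1,v)\ge0$ and
$\alpha_2(Au_2,v)\le0$. Hence
\[
\frac d{dt}\nm v^2\le2|((v\cdot\nabla)u_2,v)|\le Cp\,\nm v^{2-2/p},
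\]
and $\nm v^2\le(Ct)^p$. As in \cite{Yu}, letting $p\to\infty$ gives $v=0$
for $t<1/C$, and the step can be iterated. \qed

\rems (1) With round-off the limit is irreversible. It is the Euler
equation confined to the ball $\nm u_1^2\le D$, with viscosity as the
reaction of the boundary. A reaction of this kind, added to a constant
viscosity, is used as a feedback control in \cite{BS}.\\
(2) Without round-off, the bound in (1) cannot hold for all stationary
distributions, because time reversal changes the sign of $\alpha$. Whether
the SRB distributions at large $D$ keep $\alpha$ positive as $N\to\infty$ is
not settled here. Theorems 1--4 are independent of this question and involve
no round-off.

\section{Equivalence at small Reynolds number}

Conjectures 2 and 3 of \cite{Ga22} compare $INS^N$ with $RNS^N$ when $D$ is
the mean enstrophy of the former. They assert that the two equations have
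equally many attractors and, as $N\to\infty$, equal averages of large scale
observables. In the laminar regime Eq.\eqref{diff} proves this, and it also
excludes $\alpha\le0$ on the attractor.

\stat{Theorem 7}{There is $\nu_0$, depending only on $f$, such that the
following holds for $\nu\ge\nu_0$ and all $N$. The equation $INS^N$ has a
fixed point $u_*$ which attracts all its solutions. For $D=\nm{u_*}_1^2$,
every solution of $RNS^N$ on $\Sigma$, except the fixed point $-u_*$,
converges to $u_*$. Hence $\alpha(t)\to\nu$, and the two ensembles coincide
for every observable and every $N$.}

\pf Constants depend only on $f$. Brouwer's theorem gives a fixed point
$u_*$ of $INS^N$, and the energy balance gives $D^{1/2}\le1/\nu$. Since
\begin{equation}\label{small}
|((v\cdot\nabla)u_*,v)|\le CD^{1/2}\nm v_1^2,
\end{equation}
$u_*$ attracts all solutions of $INS^N$ for large $\nu$. It is also a fixed
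point of $RNS^N$, with $\alpha(u_*)=\nu$.

We have $\nu u_*=A^{-1}(f-B_N(u_*))$ and $\nm{B_N(u_*)}_{-1}\le C\nu^{-2}$.
So, as $\nu\to\infty$, $u_*/D^{1/2}$ tends to $w_0=A^{-1}f/\nm f_{-1}$,
uniformly in $N$. As $(Af,w_0)>0$, there is $b>0$ such that $(Af,w)>0$ for
$\nm{w-w_0}\le2b$. Take $\nu$ so large that
$\nm{u_*/D^{1/2}-w_0}\le b/2$, and let
\[
U=\{u\in\Sigma:\nm{u-u_*}\le bD^{1/2}\}.
\]
On $U$, Eq.\eqref{lam} gives $\alpha\ge\Lambda/P\ge-10D^{1/2}$. For
$v=u-u_*$ and large $\nu$, Eqs.\eqref{diff},\eqref{small} then give
$\frac d{dt}\nm v^2\le-\frac\nu2\nm v^2$. So $U$ is forward invariant and is
attracted by $u_*$. By time reversal, every solution in $-U$ other than
$-u_*$ leaves $-U$ and never returns.

Let $\psi$ be the angle between $f$ and $Au$. By Eqs.\eqref{rns},\eqref{lam},
\[
\frac d{dt}(f,u)=1-\frac{(f,Au)^2}P-(B_N(u),f)-\frac{\Lambda\,(f,Au)}P
\ge\sin^2\psi-CD .
\]
If $\sin^2\psi<1$, then $u/D^{1/2}=\pm A^{-1}(f+g)/\nm{f+g}_{-1}$ for some
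$g$ with $\nm g=|\tan\psi|$. So there is $c>0$ such that $\sin^2\psi<c$
forces $u/D^{1/2}$ to lie within $b/2$ of $\pm w_0$, and hence
$u\in U\cup(-U)$. Outside $U\cup(-U)$, for large $\nu$, the bounded function
$(f,u)$ thus increases at rate at least $c/2$. Every solution other than
$-u_*$ must therefore enter $U$. \qed

\begin{thebibliography}{99}\small

\bibitem{SJ} Z.-S. She, E. Jackson, Constrained Euler system for
Navier--Stokes turbulence, Phys. Rev. Lett. 70, 1255 (1993).

\bibitem{Ga96} G. Gallavotti, Equivalence of dynamical ensembles and Navier
Stokes equations, arXiv:chao-dyn/9604006 (1996).

\bibitem{MBCGL} G. Margazoglou, L. Biferale, M. Cencini, G. Gallavotti,
V. Lucarini, Non-equilibrium ensembles for the three-dimensional
Navier--Stokes equations, Phys. Rev. E 105, 065110 (2022).

\bibitem{Ga22} G. Gallavotti, Navier--Stokes and equivalence conjectures,
arXiv:2211.02961 (2022).

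\bibitem{JC} A. Jaccod, S. Chibbaro, Constrained reversible system for
Navier--Stokes turbulence: evidence for Gallavotti's equivalence conjecture,
arXiv:2011.09773 (2020).

\bibitem{FT} C. Foias, R. Temam, Gevrey class regularity for the solutions
of the Navier--Stokes equations, J. Funct. Anal. 87, 359 (1989).

\bibitem{FGT} C. Foias, C. Guillop\'e, R. Temam, New a priori estimates for
Navier--Stokes equations in dimension 3, Comm. Partial Differential
Equations 6, 329 (1981).

\bibitem{Od} C. Odasso, Spatial smoothness of the stationary solutions of
the 3D Navier--Stokes equations, arXiv:math/0512057 (2005).

\bibitem{Ri} F. Riesz, Sur un th\'eor\`eme de maximum de MM. Hardy et
Littlewood, J. London Math. Soc. 7, 10 (1932).

\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant
l'espace, Acta Math. 63, 193 (1934).

\bibitem{Ga25} G. Gallavotti, Nonequilibrium and Irreversibility,
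arXiv:2501.12426 (2025).

\bibitem{ES} D. J. Evans, D. J. Searles, Equilibrium microstates which
generate second law violating steady states, Phys. Rev. E 50, 1645 (1994).

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, Invent. Math. 98, 511 (1989).

\bibitem{Yu} V. I. Yudovich, Non-stationary flow of an ideal incompressible
liquid, USSR Comput. Math. Math. Phys. 3, 1407 (1963).

\bibitem{BS} V. Barbu, S. S. Sritharan, Flow invariance preserving feedback
controllers for the Navier--Stokes equation, J. Math. Anal. Appl. 255, 281
(2001).

\end{thebibliography}
\end{document}
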